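\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\CPb}{\overline{{\mathbb C}P^2}}

\begin{document}
\title{{\sc The twist spins of 2-bridge knots and projective planes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be an unknotted projective plane in $S^4$ and $\tau^n(K)$ the $n$-twist spin of a knot $K$.
The group and the double branched cover of $P\#\tau^n(K)$ do not change when $n$ is replaced by $n+2$,
and it has been asked whether the surface itself stays the same.
We show that the answer is negative for every 2-bridge knot and every even $n$.
If $n\equiv 2\pmod 4$, the smooth type of the surface determines the 2-bridge knot up to mirror image.
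The proof compares the signs of real Seiberg--Witten degrees whose absolute values are all one.
\end{abstract}

\section{Introduction.}
\subsection{Twist spins and projective planes.}
Let $K$ be a knot in $S^3$ and $(B^3,K^\circ)$ the corresponding knotted arc.
We put the ends of the arc at the poles of $S^2=\partial B^3$, and write $R_\theta$ for the rotation
through the angle $\theta$ fixing the poles.
Zeeman's {\it $n$-twist spin} \cite{Ze} is the 2-knot
\begin{equation}
\label{twist}
(S^4,\tau^n(K))=[(B^3,K^\circ)\times S^1]\cup_{\varphi_n}[(S^2,\text{poles})\times D^2],
\end{equation}
where $\varphi_n(x,\theta)=(R_{n\theta}x,\theta)$.
We fix one of the two unknotted projective planes $P\subset S^4$.
Two surfaces are {\it equivalent} if a diffeomorphism of $S^4$ carries one to the other.

The group of $P\#\tau^n(K)$ is $\Z/2$ for odd $n$.
For even $n$ it is the quotient of the group of $K$ by the square of a meridian.
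This leads to the following problem.
\begin{center}
Is $P\#\tau^n(K)$ equivalent to $P\#\tau^{n+2}(K)$?
\end{center}
Bae, Carter, Choi and Kim \cite[Section 4.4]{BCCK}, who learned it from Melvin, record it as a well-known problem
for which a positive answer was expected.
The case of odd $n$ is Problem 4.58 in Kirby's list \cite{Ki}.

Hughes, Kim and Miller \cite{HKM} proved that the two surfaces always have diffeomorphic double branched covers.
For odd $n$ the surfaces become unknotted after a trivial handle is added, by work of Satoh and Longo (see \cite{Lo}).
In the other direction, Miyazawa \cite{Mi} introduced the absolute value of the real Seiberg--Witten degree and computed it for twist-roll spins.
His formula separates $n=0$ from $n=2$ for certain knots, such as the $(-2,3,7)$-pretzel knot.
However, this number is $1$ whenever the double branched cover has an invariant metric of positive scalar curvature.
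Thus it says nothing about 2-bridge knots, not even about the trefoil.

We settle the problem for all 2-bridge knots and all even $n$.
A 2-bridge knot is always assumed to be non-trivial.
\begin{theorem}
\label{main}
Let $K$ be any 2-bridge knot and $n$ any even integer.
Then $P\#\tau^n(K)$ is not equivalent to $P\#\tau^{n+2}(K)$.
\end{theorem}
In particular the spun trefoil and the 2-twist spun trefoil remain different after the sum with $P$.
Our method gives no information for odd $n$, and we do not decide whether the surfaces in Theorem~\ref{main}
are topologically equivalent.

\subsection{Recovering the knot.}
If $K$ is a 2-bridge knot of determinant $p$ and $n$ is even, the group of $P\#\tau^n(K)$ is dihedral of order $2p$.
The double branched cover also depends only on $p$ (Remark~\ref{inv}).
Nevertheless the surface can remember $K$.
\begin{theorem}
\label{main2}
Let $K,K'$ be 2-bridge knots and suppose that $n\equiv 2\pmod 4$.
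Then $P\#\tau^n(K)$ is equivalent to $P\#\tau^n(K')$ if and only if $K'$ is $K$ or its mirror image.
\end{theorem}

We deduce both theorems from the next one, which allows several knots and any number of copies of the same $P$.
\begin{theorem}
\label{sums}
Let $m\ge 1$, let $K_i,K_i'$ be 2-bridge knots, and let $n_i,n_i'$ be even integers.
Suppose that the surfaces
$$(\#^mP)\#\tau^{n_1}(K_1)\#\cdots\#\tau^{n_r}(K_r),\qquad
(\#^mP)\#\tau^{n_1'}(K_1')\#\cdots\#\tau^{n'_{r'}}(K'_{r'})$$
are equivalent.
Then $r=r'$, and after renumbering the following hold for each $i$.
\begin{enumerate}
\item $K_i$ and $K_i'$ have the same determinant.
\item $n_i\equiv n_i'\pmod 4$.
\item If $n_i\equiv 2\pmod 4$, then $K_i'$ is $K_i$ or its mirror image.
\end{enumerate}
\end{theorem}

\subsection{The signs of the real degree.}
The real Seiberg--Witten theory of \cite{TW,Mi,Ba} gives a degree which is a priori defined only up to sign.
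In Section~\ref{parity} we use a Koszul complex to compare the signs for spin$^c$ structures which differ by flat line bundles.
In the presence of positive scalar curvature the comparison is just the mod $2$ spectral flow of a path of Dirac operators,
and this is how we define it.
In Section~\ref{cover} we compute it by viewing the double branched cover of $\tau^n(K)$ as an equivariant surgery on $L(p,q)\times S^1$.
The answer is given by the eta invariants of $L(p,q)$ modulo $2$, and in Section~\ref{class} we recover the lens space from them.

The mechanism of Lemma~\ref{sw}, that a non-zero degree orients the index bundle, appears for the family over the Jacobian in Baraglia's paper \cite{Ba}.
Signs in the real theory are also studied, for other purposes, by Kang, Park and Taniguchi \cite{KPT} and by Li and Manolescu \cite{LM}.

\section{The parity invariant.}
\label{parity}
\subsection{Definitions.}
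In this section $X$ is a closed connected oriented 4-manifold, and $\iota$ is a smooth involution of $X$
whose fixed set is a non-empty surface.
All metrics are $\iota$-invariant.

A {\it Real bundle} is a Hermitian bundle with an antilinear isometric involution $J$ covering $\iota$.
A section or a unitary connection is {\it Real} if it is preserved by $J$.
A {\it Real spin$^c$ structure} $\s$ is a spin$^c$ structure with such involutions on $S^+$ and $S^-$,
compatible with the Clifford multiplication $\rho$ (see \cite[Section 2]{Ba}).
Take a metric $g$, a Real spin$^c$ connection $A$, and a Real bundle $E$ with a Real connection $\nabla$.
We denote by
$$D(g,A,\nabla):L^2_1(S^+\otimes E)^J\to L^2(S^-\otimes E)^J$$
the Dirac operator on Real sections, and omit $\nabla$ if there is no twisting bundle.
It is a real Fredholm operator whose complexification is the usual twisted Dirac operator.

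Let $D_t$ $(0\le t\le 1)$ be a path of real Fredholm operators with $D_0$ and $D_1$ invertible.
The determinant lines at both ends are canonically oriented.
The {\it parity} of the path (see \cite{FP}) is $0\in\Z/2$ if these orientations extend over the path, and $1$ otherwise.
The parity is additive under concatenation and direct sum, is invariant under homotopies with invertible ends,
and vanishes for a path of invertible operators.
For a path of self-adjoint elliptic operators it is the spectral flow modulo $2$.

We call $(g,A)$ a {\it positive pair} if the endomorphism
$$W=\frac14\,{\rm scal}_g+\frac12\rho(F^+_{\det A})$$
of $S^+$ is positive definite everywhere.
We call $\s$ {\it positive} if it has a positive pair and $c_1(\s)^2=\sigma(X)$.
For a positive pair and a flat connection $\nabla$, the Weitzenb\"ock formula gives
\begin{equation}
\label{gap}
\|D(g,A,\nabla)\phi\|^2\ge w_0\|\phi\|^2,
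\end{equation}
where $w_0>0$ is the least eigenvalue of $W$ on $X$.
If $c_1(\s)^2=\sigma(X)$, the index is zero, so this operator is invertible.

\subsection{Changing the metric.}
The next lemma is the only place where we use the non-linear equations.
\begin{lemma}
\label{sw}
Suppose that $b_1(X)=b^+(X)=0$ and $c_1(\s)^2=\sigma(X)$.
Let $(g_v,A_v)$ $(0\le v\le 1)$ be a smooth path of metrics and Real connections whose two ends are positive pairs.
Then the path $D(g_v,A_v)$ has parity $0$.
\end{lemma}
{\noindent\bf Proof.}
Consider pairs $(a,\phi)$ of class $L^2_3$, where $a$ is an imaginary 1-form with $\iota^*a=-a$ and $\phi$ is a Real section of $S^+$.
With respect to $g_v$ put
$$\mu_v(a,\phi)=\big(d^*a,\ d^+a-\rho^{-1}(\phi\phi^*)_0,\ D_{A_v+a}\phi\big).$$
The first two components are anti-invariant under $\iota$, and the third is Real.
The operator $d^*\oplus d^+$ is invertible on anti-invariant forms, because $b_1=b^+=0$ and no non-zero constant is anti-invariant.
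Hence $\mu_v$ is a Fredholm map of index $0$, and its derivative at the origin is the sum of an invertible operator and $D(g_v,A_v)$.

The equation $\mu_v=0$ is the Seiberg--Witten equation in Coulomb gauge, perturbed by the self-dual curvature of $A_v$.
Since $b_1=0$, the usual compactness theorem \cite[Section 5]{KM} shows that the set of zeros $(v,a,\phi)$ is compact.
For $v=0,1$ the Weitzenb\"ock formula applied to a zero gives
$$0=\int_X|\nabla_{A_v+a}\phi|^2+\langle W\phi,\phi\rangle+\frac12|\phi|^4 .$$
Thus $\phi=0$, and then $a=0$.
So the origin is the only zero of $\mu_0$ and of $\mu_1$, and it is non-degenerate by (\ref{gap}).

The space of triples $(v,a,\phi)$ is contractible, so we can orient the determinant line of $d\mu_v$ over it.
The signed count of zeros is then the same for $v=0$ and $v=1$, by homotopy invariance of the degree.
At each end this count is $+1$ or $-1$ according as the chosen orientation at the origin is the canonical one or not.
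Therefore the two canonical orientations extend over the segment $(v,0,0)$.
\hfill$\Box$

\subsection{The invariant.}
Let $\cL$ be a Real line bundle with a flat Real connection, and put $V=\cL^{\oplus 4}$.
We need Real sections of $V$ of length one.
\begin{lemma}
\label{section}
Let $M$ be a compact manifold with a smooth involution.
Suppose that $\dim M\le 5$ and that the fixed set has dimension at most $3$.
Then any Real unit section of a Real bundle of rank $4$, given on an invariant subcomplex, extends over $M$.
\end{lemma}
{\noindent\bf Proof.}
We extend cell by cell.
Over a fixed cell the section takes values in the real unit sphere $S^3$, which is 2-connected.
Over a pair of cells exchanged by the involution we choose it on one cell, with values in $S^7$, and transport it to the other by $J$.
\hfill$\Box$
\medskip

Applying the lemma to $X$ and to $X\times[0,1]$, we see that $V$ has a Real unit section $u$, unique up to homotopy.
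We take $u$ smooth.
The bundles
$$E^0=\Lambda^{\rm even}V,\qquad E^1=\Lambda^{\rm odd}V$$
are sums of powers of $\cL$, and so carry flat Real connections $\nabla^0$ and $\nabla^1$.
The sum of the exterior multiplication by $u$ and its adjoint is a unitary isomorphism $\kappa_u:E^0\to E^1$ commuting with $J$.
We obtain a path of Real connections
\begin{equation}
\label{path}
\nabla_t=(1-t)\nabla^0+t\,\kappa_u^{-1}\nabla^1\kappa_u\qquad(0\le t\le 1)
\end{equation}
on $E^0$ with flat ends.
For positive $\s$ and a positive pair $(g,A)$ we define
$$\epsilon(\s,\cL)=\text{the parity of the path }D(g,A,\nabla_t).$$

\begin{proposition}
\label{welldef}
Suppose that $b_1(X)=b^+(X)=0$.
Then $\epsilon(\s,\cL)$ depends only on the underlying spin$^c$ structure of $\s$ and on the holonomy of $\cL$.
In particular it is preserved by orientation preserving equivariant diffeomorphisms.
\end{proposition}
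{\noindent\bf Proof.}
A homotopy of $u$ keeps the ends of (\ref{path}) flat, so it does not change the parity.
Join two positive pairs by any path $(g_v,A_v)$, and consider the square of operators $D(g_v,A_v,\nabla_t)$.
The four corners are invertible, and the parities of the four sides add up to zero.
Each of the sides $t=0$ and $t=1$ is a direct sum of paths as in Lemma~\ref{sw}, for the structures $\s\otimes\cL^k$ with $0\le k\le 4$.
These two sides have parity $0$.
Hence the sides $v=0$ and $v=1$ have the same parity.

It remains to see that the Real structures are unique up to isomorphism.
Two Real structures on one spin$^c$ structure are related by $J'=hJ$ with $h:X\to S^1$, and $J'^2=1$ means $h\circ\iota=h$.
Since $H^1(X;\Z)=0$, we can write $h=e^{2if}$.
The function $f\circ\iota-f$ is constant and vanishes at a fixed point.
So $f$ is invariant and $J'=e^{if}Je^{-if}$.
For the flat bundle $\cL$ the same argument applies with $h$ constant.
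\hfill$\Box$

\subsection{Excision.}
Let $U_1,U_2$ be compact 4-manifolds with boundary $N$, and $Z_1,Z_2$ compact 4-manifolds with boundary $-N$.
Suppose that each of them has an involution, a Real spin$^c$ structure, a positive pair,
and a path of Real connections $\nabla_t$ with flat ends on a Real bundle.
Suppose also that on the four collars these data are the same and are pulled back from $N$.
For $\alpha,\beta\in\{1,2\}$ put
$$M_{\alpha\beta}=U_\alpha\cup(N\times[0,T])\cup Z_\beta .$$
\begin{lemma}
\label{excision}
Suppose that $c_1^2=\sigma$ on each $M_{\alpha\beta}$, and let $\epsilon_{\alpha\beta}$ be the parity of the path of Dirac operators on $M_{\alpha\beta}$.
If $T$ is large, then
$$\epsilon_{11}+\epsilon_{22}=\epsilon_{12}+\epsilon_{21}.$$
\end{lemma}
{\noindent\bf Proof.}
We use the standard rotation along the necks, as in \cite{Bau}.
Let $D_t$ and $D_t'$ be the operators on $M_{11}\sqcup M_{22}$ and $M_{12}\sqcup M_{21}$ respectively.
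Take a function $\vartheta$ on $[0,T]$ which is $0$ near $0$ and $\pi/2$ near $T$, with $|\vartheta'|\le 2/T$.
On the two necks a section is a pair $(\phi_1,\phi_2)$, where $\phi_\alpha$ lies on the neck adjacent to $U_\alpha$.
Define
$$\Psi(\phi_1,\phi_2)=(\cos\vartheta\,\phi_1+\sin\vartheta\,\phi_2,\ -\sin\vartheta\,\phi_1+\cos\vartheta\,\phi_2),$$
and extend $\Psi$ by $1$ on $U_1,U_2,Z_2$ and by $-1$ on $Z_1$.
This identifies the Real sections on the two disjoint unions and preserves the $L^2$-norm.
The difference $\Psi^{-1}D_t'\Psi-D_t$ has order zero and norm $O(1/T)$.

For $t=0,1$ the estimate (\ref{gap}) holds with $w_0$ independent of $T$.
So for large $T$ the linear homotopy from the path $D_t$ to the path $\Psi^{-1}D_t'\Psi$ has injective ends.
They have index zero, hence they are invertible, and the two paths have the same parity.
\hfill$\Box$

\section{The double branched cover.}
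\label{cover}
\subsection{The surgery on $L(p,q)\times S^1$.}
Let $p\ge3$ be odd, let $q$ be prime to $p$, and let $G$ be the group of $p$-th roots of unity.
We write the lens space as
$$Y=L(p,q)=S^3/G,\qquad \zeta\cdot(z_1,z_2)=(\zeta^2z_1,\zeta^{2q}z_2).$$
Complex conjugation induces an isometric involution $c$ of the round $Y$.
The quotient is $S^3$, and the branch set is the 2-bridge knot $K(p,q)$ of determinant $p$.
By Schubert's classification \cite{Sc} every 2-bridge knot arises in this way, and
$K(p,q)$ and $K(p,q')$ agree up to mirror image if and only if $q'\equiv\pm q^{\pm1}\pmod p$.

Let $Y^\circ$ be the complement of an invariant open ball about a fixed point $y$, and let $n=2k$.
From (\ref{twist}), the double cover of $S^4$ branched along $\tau^n(K(p,q))$ is
\begin{equation}
\label{spin}
X(p,q,n)=[Y^\circ\times S^1]\cup_{\varphi_k}[S^2\times D^2].
\end{equation}
Indeed a circle $\{\text{pt}\}\times S^1$ has even linking number with the 2-knot, so the cover of the first piece is a product,
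and $R_{n\theta}$ lifts to $R_{k\theta}$.
The covering involution is $c\times 1$ on the first piece and $R_\pi\times 1$ on the second.

The manifold (\ref{spin}) has fundamental group $G$ and Euler characteristic $2$.
It is therefore a $\Z/2$-homology sphere, and has a unique spin structure.
The map $\varphi_k$ exchanges the two spin structures of $S^2\times S^1$ exactly when $k$ is odd.
Hence the spinors on $Y^\circ\times S^1$ are
\begin{equation}
\label{periodic}
\begin{cases}
\text{antiperiodic along }S^1&\text{if } n\equiv0\pmod4,\\
\text{periodic along }S^1&\text{if } n\equiv2\pmod4.
\end{cases}
\end{equation}
As the fixed set has codimension two, a lift of the involution to the spinors has square $-1$.
Its composition with charge conjugation is a Real structure.
We use the same construction on $Y\times S^1$ and $S^3\times S^1$.

For $j\in\Z/p$ let $\cL_j$ be the flat line bundle, on $Y$ or on $X(p,q,n)$, given by the character $\zeta\mapsto\zeta^j$.
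Complex conjugation makes it a Real flat bundle.
Every spin$^c$ structure on $X(p,q,n)$ is the spin structure twisted by exactly one $\cL_a$.

\subsection{Positive pairs.}
We orient $S^4$ so that the double cover branched along $P$ is $\CPb$ with complex conjugation.
The double branched cover of the first surface in Theorem~\ref{sums} is then the equivariant connected sum
\begin{equation}
\label{X}
X=X_1\#\cdots\#X_r\#(\#^m\CPb),\qquad X_i=X(p_i,q_i,n_i),
\end{equation}
where $K_i=K(p_i,q_i)$.
The orientations of the $X_i$ and of their fixed spheres will play no role.
We have $b_1(X)=b^+(X)=0$.
A spin$^c$ structure $\s$ on $X$ satisfies $c_1(\s)^2=\sigma(X)$ if and only if $c_1(\s)$ restricts to a generator on each $\CPb$.
On $X_i$ it is the spin structure twisted by $\cL_{a_i}$ for some $a_i=a_i(\s)\in\Z/p_i$.

\begin{lemma}
\label{positive}
Every spin$^c$ structure on $X$ with $c_1^2=\sigma(X)$ has a Real structure and is positive.
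\end{lemma}
{\noindent\bf Proof.}
We begin with $X(p,q,n)$.
The Gromov--Lawson construction \cite{GL} changes the round metric in a small punctured ball about $y$
into a rotationally symmetric metric of positive scalar curvature with a cylindrical end $S^2(\delta)\times[0,\infty)$.
This gives a $c$-invariant metric on $Y^\circ$ with a product collar.
We take its product with a circle of length $2\pi\ell$.

On $D^2$ fix a metric with a product collar and boundary length $2\pi$, and multiply it by $\ell^2$.
On $S^2\times D^2\to D^2$ fix an $SO(2)$-connection which, near the boundary, is the trivial connection in the trivialization given by $\varphi_k$.
By O'Neill's formula the connection metric with fiber $S^2(\delta)$ has scalar curvature $2/\delta^2+O(\ell^{-2})$.
This is positive for large $\ell$.
The metric is invariant under $R_\pi\times1$ and fits with the metric on $Y^\circ\times S^1$.
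Together with the spin connection twisted by $\cL_a$ it is a positive pair.

Next we take the Fubini--Study metric on $\CPb$.
Conjugation acts by $-1$ on $H^2$, so each spin$^c$ structure has a Real structure \cite[Section 2]{Ba}.
Take a Real connection with harmonic, hence anti-self-dual, curvature.
In radial gauge about a fixed point it is the spin connection plus an anti-invariant imaginary 1-form $b$ with
$d^+b=0$ and $|b|=O(\varrho)$, where $\varrho$ is the distance from the point.
Given $\varepsilon>0$, choose a function $\beta(\varrho)$ which is $0$ near the point and $1$ outside a small ball, with $|\varrho\beta'|\le\varepsilon$.
Replace $b$ by $\beta b$.
Then $d^+(\beta b)=(d\beta\wedge b)^+=O(\varepsilon)$.
For small $\varepsilon$ we get a positive pair whose determinant connection is flat near the point.

Finally we form the connected sums inside small balls about fixed points, on which the determinant connections are flat.
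The Gromov--Lawson connected sum can be made equivariant \cite{BB} and changes the metrics only inside these balls.
On each neck the two Real structures differ by a constant of modulus one, which we remove by a constant gauge transformation on one side.
The result is a Real structure and a positive pair on $X$.
\hfill$\Box$

\subsection{The computation.}
For $j\in\Z/p$ put
\begin{equation}
\label{xi}
\xi_{p,q}(j)=\frac1p\sum_{\zeta\in G-\{1\}}\frac{\zeta^j}{(\zeta-\zeta^{-1})(\zeta^q-\zeta^{-q})}.
\end{equation}
This number is rational by Galois invariance, and each factor in the denominators divides $p$ in the ring of algebraic integers.
So it lies in $\Z[1/p]$ and can be reduced modulo $2$.

We use two known facts on the reduced eta invariant $\bar\eta=(\eta+\dim\ker)/2$ of the Dirac operator on $Y$.
First, for the round metric and the twisting bundle $\cL_j$ we have
\begin{equation}
\label{eta}
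\bar\eta(\cL_j)=\pm\,\xi_{p,q}(j),
\end{equation}
with a sign independent of $j$ \cite{Do,Gi}.
Second, by the theorems of Atiyah, Patodi and Singer \cite{APS}, the complex spectral flow along a path of unitary connections $\nabla_t$ is
\begin{equation}
\label{aps}
\pm\big(\bar\eta(\nabla_1)-\bar\eta(\nabla_0)\big)\pm\int_{Y\times[0,1]}{\rm ch}_2 ,
\end{equation}
where ${\rm ch}_2$ is the Chern character form of the connection on $Y\times[0,1]$ defined by the path.
The signs are irrelevant here.

Let $\cL_j^{(i)}$ be the flat bundle on $X$ which is $\cL_j$ on $X_i$ and trivial on the other summands.
\begin{proposition}
\label{calc}
Let $\s$ be a spin$^c$ structure on $X$ with $c_1(\s)^2=\sigma(X)$, and put $a=a_i(\s)$.
Then in $\Z/2$
$$\epsilon(\s,\cL_j^{(i)})=
\begin{cases}
0&\text{if }n_i\equiv0\pmod4,\\
\xi_{p_i,q_i}(a)+\xi_{p_i,q_i}(a+4j)&\text{if }n_i\equiv2\pmod4.
\end{cases}$$
\end{proposition}
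{\noindent\bf Proof.}
We drop the index $i$ from $p_i,q_i,n_i$ and write $\xi=\xi_{p,q}$.

{\it Step 1. Reduction to $Y\times S^1$.}
The fixed sets are connected, so we may attach all the other summands of (\ref{X}) in the interior of the piece $S^2\times D^2$ of $X_i$.
Then
$$X=U_1\cup(S^2\times S^1\times[0,T])\cup Z_1,\qquad U_1=Y^\circ\times S^1,$$
and the proof of Lemma~\ref{positive} gives a positive pair for every length $T$.
By Proposition~\ref{welldef} we may use any of them.

By Lemma~\ref{section} there is a Real unit section $u$ of $\cL_j^{\oplus4}$ over $Y$ which is parallel on the ball about $y$ where the metric was changed.
Pull it back to $U_1$.
Since $\cL_j^{(i)}$ is trivial as a flat bundle on the neck and on $Z_1$, we can extend $u$ over them as a parallel section.
There the path (\ref{path}) is the constant path at the trivial connection.

Let $\Delta$ be a 3-ball with a rotationally symmetric metric of positive scalar curvature and a product collar on $S^2(\delta)$.
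Let $U_2$ and $Z_2$ be copies of $\Delta\times S^1$ with the involution $R_\pi\times1$, the spin structure prescribed by (\ref{periodic}),
and the constant path at the trivial connection.
In the notation of Lemma~\ref{excision}, we have $M_{11}=X$, $M_{12}=Y\times S^1$ and $M_{22}=S^3\times S^1$,
while $M_{21}$ is $X$ with $X_i$ replaced by $S^4$.
All four satisfy $c_1^2=\sigma$.
The paths on $M_{21}$ and $M_{22}$ are constant.
Hence $\epsilon(\s,\cL_j^{(i)})$ is the parity on $Y\times S^1$.

{\it Step 2. Reduction to $Y$.}
On $Y\times S^1$ the metric is a product and the connections are pulled back from $Y$.
After identifying $S^+$ with $S^-$ by the unit vector along $S^1$, the complex operator is
$$\frac1\ell\frac{\partial}{\partial\theta}+D_{Y,t},$$
where $D_{Y,t}$ is the self-adjoint Dirac operator of $Y$ twisted by $\cL_a\otimes(E^0,\nabla_t)$.
On the Fourier mode $e^{i\nu\theta}$ it acts by $i\nu/\ell+D_{Y,t}$, which is invertible for every $t$ if $\nu\ne0$.

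If $n\equiv0\pmod4$, then $\nu\in\Z+\frac12$ by (\ref{periodic}).
All operators in the path are invertible and the parity is $0$.

If $n\equiv2\pmod4$, then $\nu\in\Z$.
The mode $\nu=0$ and its orthogonal complement are both preserved by $J$, and the complement contributes nothing.
On the mode $\nu=0$ we have a path of real self-adjoint operators whose complexification is $D_{Y,t}$.
Real multiplicities of its eigenvalues are complex multiplicities for $D_{Y,t}$.
So the parity is the complex spectral flow of $D_{Y,t}$ modulo $2$.

{\it Step 3. The spectral flow.}
Our metric on $Y$ differs from the round one only in a ball, where it is rotationally symmetric and the connections are trivial.
After a radial diffeomorphism of this ball it is conformal to the round metric.
The dimension of the kernel of a twisted Dirac operator is a conformal invariant \cite{Hi},
so the ends of the path stay invertible during the conformal deformation.
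Thus we may use the round metric.

The integral in (\ref{aps}) is zero.
To see this, pull everything back to $S^3$, which multiplies the integral by $p$.
There $u$ is a map $S^3\to S^7$ and $\nabla_t=d+t\kappa_u^{-1}d\kappa_u$.
The integral is a constant multiple of
$$\int_{S^3}u^*\,{\rm tr}\big((\kappa^{-1}d\kappa)^3\big),$$
where $\kappa:S^7\to U(8)$ is the map $u\mapsto\kappa_u$.
The form ${\rm tr}((\kappa^{-1}d\kappa)^3)$ on $S^7$ is closed, hence exact.

Now $\Lambda^kV$ is the sum of $\binom4k$ copies of $\cL_{kj}$.
By (\ref{eta}) and (\ref{aps}) the spectral flow is, up to sign,
\begin{equation}
\label{flow}
\xi(a)-4\xi(a+j)+6\xi(a+2j)-4\xi(a+3j)+\xi(a+4j).
\end{equation}
Reducing by the homomorphism $\Z[1/p]\to\Z/2$, we get the formula.
\hfill$\Box$

\begin{remark}{\normalfont
For the trefoil $K(3,1)$ we have $\xi(0)=-2/9$ and $\xi(\pm1)=1/9$.
With $a=0$ and $j=1$ the value of (\ref{flow}) is $(-2-4+6+8+1)/9=1$.
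}\end{remark}

\section{The classification.}
\label{class}
\subsection{The eta invariants modulo two.}
Let ${\mathbb F}_2[\Z/p]={\mathbb F}_2[x]/(x^p-1)$, and let ${\mathcal R}$ be its quotient by $1+x+\cdots+x^{p-1}$.
Sending $e$ to $\sum_je(j)x^j$ identifies the functions $e:\Z/p\to\Z/2$, taken modulo constants, with ${\mathcal R}$.
Put
$$\Xi_q(x)=\sum_{j\in\Z/p}\xi_{p,q}(j)x^j,\qquad\omega_q(x)=(x+x^{-1})(x^q+x^{-q}).$$

\begin{lemma}
\label{algebra}
The function $\xi_{p,q}$ is not constant modulo $2$.
If the function
$$j\mapsto\xi_{p,q'}(j)+\xi_{p,q}(b+wj)$$
is constant modulo $2$ for some $b\in\Z/p$ and some unit $w\in\Z/p$, then $q'\equiv\pm q^{\pm1}\pmod p$.
\end{lemma}
{\noindent\bf Proof.}
Write $\xi=\xi_{p,q}$.
From (\ref{xi}) we have
$$\xi(j+1+q)+\xi(j-1-q)-\xi(j+1-q)-\xi(j-1+q)=\frac1p\sum_{\zeta\ne1}\zeta^j=\delta_{j,0}-\frac1p .$$
Modulo $2$ this says $\omega_q\Xi_q=1$ in ${\mathcal R}$.
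In particular $\Xi_q\ne0$ in ${\mathcal R}$, which is the first assertion.

The hypothesis of the second assertion says $\Xi_{q'}(x^w)=x^{-b}\Xi_q(x)$ in ${\mathcal R}$.
Taking inverses, we get
\begin{equation}
\label{omega}
\omega_{q'}(x^w)=x^b\omega_q(x)
\end{equation}
in ${\mathcal R}$.
Both sides vanish at $x=1$, whereas $1+x+\cdots+x^{p-1}$ does not, since $p$ is odd.
So (\ref{omega}) holds in ${\mathbb F}_2[\Z/p]$.

If $q\not\equiv\pm1$, the exponents occurring in $\omega_q$ are the four distinct elements $\pm(1+q),\pm(1-q)$.
If $q\equiv\pm1$, two of these are $0$ and cancel, and the exponents are $\pm2$.
Adding up the exponents on both sides of (\ref{omega}) gives $4b=0$ or $2b=0$, and hence $b=0$.
Therefore the pair $(w(1+q'),w(1-q'))$ equals $(1+q,1-q)$ up to order and the signs of the entries.
Taking half of the sum and half of the difference, we see that $(w,wq')$ equals $(1,q)$ up to order and signs.
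Thus $q'\equiv\pm q^{\pm1}$.
\hfill$\Box$

\subsection{The proofs.}
{\noindent\bf Proof of Theorem~\ref{sums}.}
Let $X$ and $X'$ be the double branched covers, written as in (\ref{X}).
After an isotopy, an equivalence of the surfaces is an isometric bundle map on tubular neighborhoods.
It then lifts to an equivariant diffeomorphism $f:X\to X'$.
Since both signatures are $-m\neq0$, the map $f$ preserves orientation.

The group $\pi_1(X)$ is the free product of the finite cyclic groups $\pi_1(X_i)$.
By the Kurosh subgroup theorem these represent, without repetition, the conjugacy classes of non-trivial maximal finite subgroups.
So $r=r'$, and after renumbering $f_*\pi_1(X_i)$ is conjugate to $\pi_1(X_i')$.
This gives $p_i=p_i'$, which is assertion 1.
It also shows that $f^*\cL^{(i)}_j=\cL^{(i)}_{wj}$ for all $j$, where $w\in\Z/p_i$ is a unit depending on $i$.

Fix $i$.
Define $e:\Z/p_i\to\Z/2$ to be $0$ if $n_i\equiv0\pmod4$, and the reduction of $\xi_{p_i,q_i}$ if $n_i\equiv2\pmod4$.
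Define $e'$ in the same way from $n_i'$ and $q_i'$.
Choose a spin$^c$ structure $\s'$ on $X'$ with $c_1^2=-m$ and $a_i(\s')=0$, and put $b=a_i(f^*\s')$.
Propositions~\ref{welldef} and \ref{calc} give
$$e'(0)+e'(4j)=e(b)+e(b+4wj)\qquad\text{for all }j.$$
As $4$ is invertible modulo $p_i$, the function $j\mapsto e'(j)+e(b+wj)$ is constant.

By Lemma~\ref{algebra}, $e$ is constant exactly when $n_i\equiv0\pmod4$, and likewise for $e'$.
This proves assertion 2.
If $n_i\equiv n_i'\equiv2\pmod4$, the same lemma gives $q_i'\equiv\pm q_i^{\pm1}\pmod{p_i}$.
Assertion 3 follows from Schubert's classification.
\hfill$\Box$
\medskip

{\noindent\bf Proof of Theorem~\ref{main}.}
This is assertion 2 of Theorem~\ref{sums} with $m=r=1$.
\hfill$\Box$
\medskip

{\noindent\bf Proof of Theorem~\ref{main2}.}
One direction is assertion 3 of Theorem~\ref{sums}.
For the other, let $\psi$ be the reflection of $B^3$ in a plane through the poles.
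Since $\psi R_{n\theta}=R_{-n\theta}\psi$, the maps $(x,\theta)\mapsto(\psi x,-\theta)$ and $(x,z)\mapsto(\psi x,\bar z)$
on the two pieces of (\ref{twist}) fit together.
They give an orientation preserving diffeomorphism of $S^4$ which carries $\tau^n(K)$ to the $n$-twist spin of the mirror image.
Because $P$ is non-orientable, the connected sum with $P$ does not depend on the orientation of the 2-knot.
\hfill$\Box$

\begin{remark}
\label{inv}
{\normalfont
The manifold $X(p,q,n)$ is the spin or the twisted spin of $L(p,q)$.
By results of Pao \cite{Pa} and Plotnick \cite{Pl} (see also \cite{Me}) its diffeomorphism type depends only on $p$.
The proof of Theorem~\ref{sums} used only the equivariant diffeomorphism $f$.
Hence for an odd prime $p$ the single manifold $X(p,1,0)\#\CPb$ carries at least $(p+3)/4$ smooth involutions, no two of which are smoothly conjugate.
Each has fixed set ${\mathbb R}P^2$ and quotient $S^4$, and preserves a metric of positive scalar curvature.
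}\end{remark}

Proposition~\ref{calc} sees $n$ only modulo $4$, and for odd $n$ the double branched cover has no non-trivial flat line bundles.
Two questions remain.
\begin{question}
Let $K$ be a 2-bridge knot.
Are $P\#\tau^0(K)$ and $P\#\tau^2(K)$ topologically equivalent?
\end{question}
\begin{question}
Is $P\#\tau^n(K)$ equivalent to $P\#\tau^{n+4}(K)$ for every $K$ and $n$?
\end{question}
Since $\tau^{\pm1}(K)$ is unknotted, a positive answer to the second question would solve Problem 4.58 of \cite{Ki}.

\end{document}
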